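\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tor}{(\C^*)^2}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\trop}{\operatorname{trop}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thma}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\title{Mikhalkin's correspondence theorem by plumbing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mikhalkin's theorem that complex curves
through generic points of a toric surface can be counted by tropical
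curves. The proof covers every genus and every Newton polygon, and both
irreducible and reducible curves.

The complex curves are glued from spheres with three special points. In
logarithmic coordinates the gluing equations are the linear equations
of the tropical curve, read modulo $2\pi i$, plus a small term. The
number of solutions is therefore a determinant.
\end{abstract}

\maketitle

\section{Introduction}

Only finitely many plane curves of degree $d$ and genus $g$ pass through
$3d+g-1$ generic points. There are $12$ rational cubics through $8$
points, for instance, and $225$ elliptic quartics through $12$ points.
Caporaso and Harris \cite{CH} computed all such numbers by a recursion.
The same question can be asked for curves in $\tor$ with any given
Newton polygon. Mikhalkin \cite{Mi} answered it by his correspondence
theorem: the number of complex curves is a weighted number of
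piecewise-linear graphs in $\R^2$, called tropical curves. He deduced
from it a formula in terms of lattice paths.

The proof in \cite{Mi} passes through complex tropical curves and
patchworking, with a separate analysis of the edges of weight greater
than one. Shustin's proof \cite{Sh} uses refined tropicalizations and
patchworking. Nishinou and Siebert \cite{NS} treated rational curves by
logarithmic deformation theory, and this method also works in higher
genus, see \cite{MR,AB}. Tyomkin \cite{T1} gave a proof in all genera by
deformation theory on toric stacks.

The proof given here does not degenerate or even compactify the target.
It does not subdivide the Newton polygon or compute obstruction groups,
and all edge weights are treated alike. Everything is governed by one
integer matrix $A$, the matrix of the linear system which says that a
graph with given slopes passes through given points. There are three
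steps.
\begin{itemize}
\item For generic points $A$ is block triangular, and $|\det A|$ is
Mikhalkin's multiplicity. This comes from summation by parts.
\item A degenerating complex curve solves the system up to a bounded
error, and hence yields an exact tropical solution. This comes from
Landau's covering theorem.
\item On a surface glued from spheres, the maps to $\tor$ through the
given points are the solutions of a small perturbation of the same
system modulo $2\pi i$. There are $|\det A|$ of them, by the contraction
principle.
\end{itemize}
Apart from one-variable complex analysis we quote two classical results.
One is Zariski's dimension bound, which is needed already to know that
the complex count is finite. The other is the compactness of the space
of stable curves, together with its plumbing charts. No statement of
\cite{Mi} is used.

The closest earlier work is Tyomkin's short proof in genus zero
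\cite{T3}. There the constraints are written in explicit coordinates and
recognized as a deformation of a homomorphism of tori. Tyomkin notes that
such global coordinates are lacking in higher genus and suggests using
local non-Archimedean ones. We follow the same plan, with complex
plumbing parameters as the coordinates. On the analytic side the closest
work is that of Lang \cite{La}, who reproves Mikhalkin's approximation
theorem by studying differentials on degenerating Riemann surfaces.
Speyer \cite{Sp} lifts tropical curves of genus zero and one by explicit
parameterizations. Reading the tropical curve off the dual graph of a
stable limit is the idea of \cite{T1}. Our linear gluing problem is a
form of the jump problem of \cite{GKN,HN}. On the tropical side, the
forest structure of Section~\ref{s:trop} is due to Mikhalkin
\cite[Lemma 4.20]{Mi}, and the use of determinants as multiplicities
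follows Gathmann and Markwig \cite{GM}.

Sections~\ref{s:trop} and~\ref{s:alg} set up the tropical and the complex
problem. Section~\ref{s:state} states the correspondence theorem and the
lattice path formula, and Section~\ref{s:proof} proves them. The passage
from the first to the second is Mikhalkin's argument, included for
completeness. The results of \cite{Mi} on real curves are not discussed.

\section{Tropical curves through points of $\R^2$}\label{s:trop}

\subsection{Tropical curves as solutions of linear systems}
Fix an integer $g$ and a convex lattice polygon $\Delta\subset\R^2$ with
non-empty interior. Put $s=\#(\partial\Delta\cap\Z^2)$ and $n=s+g-1$. We
assume $n\ge1$, since otherwise there are no curves to count. Let
$\delta_1,\dots,\delta_s$ be the primitive outer normals to the sides of
$\Delta$, each repeated as many times as the lattice length of its side.

A graph has a set $V$ of vertices, a set $E$ of edges, and some legs
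(half-lines attached to vertices). It may be disconnected and may have
loops and multiple edges. Its genus is $\#E-\#V+1$. A \emph{flag} is a leg
or a half of an edge. The two halves of an edge are written $a$ and
$\bar a$.

\begin{defn}
A \emph{type} is a graph $G$ of genus $g$ with a vector $u_a\in\Z^2$ on
each flag, subject to the following conditions.
\begin{itemize}
\item There are $s$ numbered legs called \emph{ends}, with vectors
$\delta_1,\dots,\delta_s$, and $n$ numbered \emph{marked} legs, with
vector $0$.
\item All valences are at least $3$, and each component has an end.
\item We have $u_{\bar a}=-u_a$, and the vectors at each vertex add up to
$0$ (the balancing condition).
\end{itemize}
The vertex $v_i$ of the $i$th marked leg is called marked.
\end{defn}

Orient the edges arbitrarily and let $u_e$ be the vector on the first
half of $e$. For $h\in(\R^2)^V$ and $\ell\in\R^E$ set
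\[
A(h,\ell)=\Bigl(\,(h_{v'}-h_v-\ell_eu_e)_{e\colon v\to v'}\,,\
(h_{v_i})_{1\le i\le n}\Bigr).
\]

\begin{defn}
A \emph{tropical curve} $C$ through $\PP=(p_1,\dots,p_n)\in(\R^2)^n$ is a
type together with a solution of $A(h,\ell)=(0,\PP)$ in which all
$\ell_e>0$. It is \emph{irreducible} if $G$ is connected. Its image
$|C|\subset\R^2$ consists of a segment $[h_v,h_{v'}]$ for each edge and a
ray $h_v+\R_{\ge0}\delta_j$ for each end.
\end{defn}

\begin{lem}\label{finite}
Only finitely many types are types of tropical curves.
\end{lem}
\begin{proof}
There are finitely many graphs, since the valence condition gives
$\#V\le 2g-2+s+n$. Let $x$ be a coordinate on $\R^2$ and let
$x(u_e)\ne0$. Take $c$ strictly between the values of $x$ at the
endpoints of $e$, and add the balancing conditions at all vertices with
$x(h_v)<c$. The edges leaving this set all contribute positively to the
$x$-coordinate of the sum. Hence $|x(u_e)|\le\sum_j|x(\delta_j)|$.
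\end{proof}

\subsection{Rigid curves and their multiplicities}
Let $G^\circ$ be the space obtained from $G$ by deleting the marked legs
and the marked vertices.

\begin{defn}
A type, or a curve of this type, is \emph{rigid} if $G$ is trivalent,
each component of $G^\circ$ is a tree with exactly one end, and the
vectors at each unmarked vertex span $\R^2$. Its \emph{multiplicity}
$\mult(C)$ is the product over the unmarked vertices of
$|\det(u_a,u_b)|$, where $a,b$ are two of the flags at the vertex.
\end{defn}

In a rigid type only the marked legs have vector $0$. We direct each tree
of $G^\circ$ towards its end. Then each marked vertex emits two opposite
vectors. Each unmarked vertex receives two independent vectors and emits
their sum. Every edge flows into an unmarked vertex.

\begin{lem}\label{det}
For a rigid type the following hold.
\begin{enumerate}
\item[(a)] The matrix $A$ is square and $|\det A|=\mult(C)$.
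\item[(b)] An automorphism of $G$ which fixes all legs is trivial.
\item[(c)] An automorphism of $G$ which fixes the marked legs and
preserves the vectors $u_a$ is trivial.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Order the vertices along the flow. To a marked vertex assign the
unknown $h_{v_i}$ and the equation $h_{v_i}=p_i$. To an unmarked vertex
$v$ with incoming edges $e,f$ assign the unknowns $h_v,\ell_e,\ell_f$ and
the equations of $e$ and $f$. Then $A$ is block triangular. Its diagonal
blocks are identities and the maps
\[
(h_v,\ell_e,\ell_f)\mapsto(h_v-\ell_eu_e,\ h_v-\ell_fu_f),
\]
whose determinants are $\pm\det(u_e,u_f)$.

(b) Go upstream from the ends. If the automorphism is not trivial, we
reach a fixed vertex whose incoming edges $e,f$ are exchanged. Now $u_e$
is the sum of the vectors emitted by marked vertices into the subtree
upstream of $e$, and similarly for $f$. The automorphism exchanges these
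subtrees and fixes the marked vertices, so it replaces each of these
vectors by its opposite. Thus $u_f=-u_e$, which contradicts rigidity.

(c) Such an automorphism fixes the flags at the marked vertices, and so
it fixes everything downstream of them.
\end{proof}

\subsection{Generic configurations}
\begin{defn}
A configuration $\PP$ is \emph{generic} if all tropical curves through it
are rigid. In this case $N_{\trop}(g,\Delta)$ is the sum of their
multiplicities, where curves that differ only by the numbering of ends
are counted once. The same sum over irreducible curves is
$N^{\irr}_{\trop}(g,\Delta)$.
\end{defn}
These sums are finite by Lemmas~\ref{finite} and~\ref{det}(a). A priori
they depend on $\PP$.

\begin{prop}\label{generic}
If the $2n$ coordinates of $\PP$ are linearly independent over $\Q$, then
$\PP$ is generic.
\end{prop}
\begin{proof}
Take a curve through $\PP$ and contract all edges with $u_e=0$. The new
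graph has genus $g'\le g$. Its marked vertices are distinct, since the
$p_i$ are. By balancing, each vertex has at least two flags with non-zero
vectors. If $g'=g$, then only trees were contracted, and each of them
produced a vertex of valence at least $4$. So it suffices to show that
$g'=g$ and that the new graph is rigid. From now on $G$ denotes the new
graph.

Given $c\colon E\to\Z$, extended by $0$ to the legs, put
$F_v=\sum_{a\text{ at }v}c_au_a$. Call $c$ balanced at $v$ if $F_v=0$.
Collecting terms edge by edge we get
\[
\sum_vF_v=0,\qquad \sum_v\det(h_v,F_v)=0,\qquad
\sum_v\langle h_v,F_v\rangle=-\sum_ec_e\ell_e|u_e|^2 .
\]
(The second identity is a form of the tropical Menelaus theorem,
cf.~\cite{Mi2}.) There are two consequences.
\begin{enumerate}
\item[(i)] If $c$ is balanced at all unmarked vertices, then it is
balanced everywhere. Indeed, the second identity becomes the integer
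relation $\sum_i\det(p_i,F_{v_i})=0$ among the coordinates of $\PP$.
\item[(ii)] If $c\ge0$ is balanced at all vertices but at most one, then
$c=0$. This follows from the first and third identities.
\end{enumerate}

Every component of $G^\circ$ has an end, since otherwise its indicator
function would violate (i) and (ii). Deleting a marked vertex with
$r\ge2$ other flags raises the Euler characteristic by $r-1$. Hence
\[
s\ \ge\ \#\{\text{components of }G^\circ\}\ \ge\ \chi(G^\circ)\ \ge\
1-g'+n\ \ge\ s ,
\]
and equality holds throughout. So $g'=g$, the marked vertices are
trivalent, and the components of $G^\circ$ are trees with one end each.

Direct these trees towards their ends. Let $e_1,\dots,e_r$, $r\ge2$, be
the edges flowing into an unmarked vertex $v$, and suppose that
$\sum c_ju_{e_j}=0$ with $c_j\in\Z$. Let $c$ be $c_j$ on $e_j$ and on all
edges upstream of it, and $0$ elsewhere. Then $c$ is balanced at all
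unmarked vertices, and by (i) at the marked ones too. The latter means
that $c$ takes the same value on both sides of each marked vertex. So
$|c|$ is balanced at every vertex other than $v$, and $c=0$ by (ii). Thus
the vectors $u_{e_j}$ are linearly independent, and $r=2$.
\end{proof}

\subsection{Comparison with Mikhalkin's general position}
The curves of \cite{Mi} have no marked legs, and their ends may carry
non-primitive vectors. There $\PP$ is said to be \emph{in tropical
general position} if the following holds \cite[Definition 4.7]{Mi}.
Suppose that a curve of any degree, of genus $g'$ and with $x$ ends,
contains $\PP$ and has $g'+x-1\le n$. Then $g'+x-1=n$, the curve is an
immersed trivalent graph with at worst double points, and $\PP$ avoids
its vertices and double points. The next statement shows that our
hypothesis on $\PP$ is no stronger than this one.

\begin{prop}\label{compare}
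A configuration in tropical general position is generic, and the numbers
$N_{\trop}$, $N^{\irr}_{\trop}$ defined above are those of \cite{Mi}.
\end{prop}
\begin{proof}
The quantity $g'+x-1$ is additive over components and positive on each
of them. So the $p_i$ are distinct, as otherwise $n-1$ straight lines
would contain them. For the same reason no component can be dropped from
a curve with $g'+x-1=n$ through $\PP$. A curve of genus $g$ and degree
$\Delta$ through $\PP$ in the sense of \cite{Mi} must have $s$ ends, and
it acquires marked legs in a unique way. Conversely, erasing the marked
legs of one of our curves gives such a curve. Hence the two sets of
curves coincide, and the multiplicities are defined by the same formula.
Moreover each of our curves is trivalent and has a marked vertex in every
component.

The relations $3\#V=2\#E+s+n$ and $\#E-\#V=g-1$ now show that $A$ is
square. A non-zero vector in its kernel would change some $\ell_e$,
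because every component has a fixed vertex. Moving along this vector
until a length first vanishes, we would get a curve through $\PP$ which
is not immersed or has a vertex on $\PP$. So $A$ is invertible. The same
type then passes through all configurations near $\PP$, and it is rigid
by Proposition~\ref{generic}.
\end{proof}

\section{Complex curves in $\tor$ and their sources}\label{s:alg}

\subsection{The complex enumerative problem}
Let $Z\subset\tor$ be a reduced algebraic curve. Its degree is its Newton
polygon, up to translation. Its genus is $1-\chi(X)/2$, where $X$ is the
compactified normalization of $Z$. The points added in the
compactification are the \emph{ends} of $Z$. In a local coordinate $z$ at
an end, the parameterization of $Z$ is the product of
$z^{-u}=(z^{-u^1},z^{-u^2})$ and a holomorphic map to $\tor$. We call
$u\in\Z^2$ the vector of the end. These vectors are outer normals to the
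sides of the Newton polygon, and the ones belonging to a side add up to
its primitive normal times its lattice length. So a curve of degree
$\Delta$ has at most $s$ ends, and if it has $s$ ends their vectors are
$\delta_1,\dots,\delta_s$.

Put $d(Z)=\text{genus}+\#\text{ends}-1$. This number is additive over
irreducible components and positive on each of them.

\begin{thma}[Zariski's bound \cite{Z}; see {\cite[Theorem 1.2]{T2}}]
An algebraic family of distinct reduced curves $Z\subset\tor$ with
$d(Z)\le d$ has dimension at most $d$.
\end{thma}

The classical reason is that a normal vector field of the family,
contracted with $d\log z_1\wedge d\log z_2$, gives a form on $X$ with at
most simple poles at the ends. Such forms make up a space of dimension
$d(Z)$.

Consider the reduced curves whose Newton polygons fit into $\Delta$. By
the bound and a dimension count, a dense Zariski open set of
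configurations $\QQ=(q_1,\dots,q_n)$ in $\tor$ has the following
properties. No curve with $d(Z)<n$ contains $\QQ$. The curves with
$d(Z)=n$ which contain $\QQ$ are finite in number and smooth at the
points $q_i$. The number $N(g,\Delta)$ of curves of genus $g$ and degree
$\Delta$ through $\QQ$ does not depend on $\QQ$, and neither does the
number $N^{\irr}(g,\Delta)$ of irreducible ones. We say that such $\QQ$
are \emph{in general position}.

\begin{defn}
A \emph{marked map} through $\QQ$ consists of a smooth stable pointed
curve $(X,y_1,\dots,y_s,x_1,\dots,x_n)$ of genus $g$, possibly
disconnected, and a holomorphic map
$\phi\colon X\smallsetminus\{y_1,\dots,y_s\}\to\tor$. We require that
$y_j$ is an end with vector $\delta_j$, that each component of $X$
contains an end, and that $\phi(x_i)=q_i$. Marked maps are considered up
to isomorphism.
\end{defn}

\begin{lem}\label{maps}
Let $\QQ$ be in general position. Taking images is a bijection from
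marked maps through $\QQ$, up to renumbering of the ends, to curves of
genus $g$ and degree $\Delta$ through $\QQ$. The image is irreducible if
and only if $X$ is connected.
\end{lem}
\begin{proof}
Such a curve $Z$ has $d(Z)=n$, hence $s$ ends. Each of its components
contains some $q_i$, since otherwise it could be dropped. Each $q_i$ has
one preimage in the normalization. So the normalization is a marked map,
unique up to the numbering of ends.

Conversely, let $Z$ be the image of a marked map. Then $X$ covers the
normalization of $Z$, with no ramification at the ends because the
$\delta_j$ are primitive. If a component of $Z$ were covered more than
once, we would have $d(Z)<n$. So $X$ is the normalization of $Z$, and $Z$
has genus $g$ and degree $\Delta$.
\end{proof}

\subsection{Plumbing}
Let $\bM$ be the moduli space of possibly disconnected stable curves of
genus $g$ with points $y_1,\dots,y_s,x_1,\dots,x_n$, such that each
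connected component contains some $y_j$. It is a finite disjoint union of
products of Deligne--Mumford spaces.

Let $X_0\in\bM$ have dual graph $G$. The flags of $G$ are the special
points of the normalization of $X_0$. Let $S(\sigma)$ be a universal
deformation of this pointed normalization, with $\sigma$ near the origin
of a vector space. At each special point $a$ choose a coordinate $z_a$,
holomorphic in $\sigma$, so that the closed discs $D_a=\{|z_a|\le1\}$ are
disjoint. Let $\tau\in\C^E$, $|\tau_e|<1$. For each edge $e=\{a,\bar a\}$
remove the discs $|z_a|\le|\tau_e|$ and $|z_{\bar a}|\le|\tau_e|$, and
identify the annuli $|\tau_e|<|z_a|<1$ and $|\tau_e|<|z_{\bar a}|<1$ by
\[
z_az_{\bar a}=\tau_e .
\]
The resulting annulus is the \emph{neck} of $e$. If $\tau_e=0$ we keep
the node instead. Call this curve $X(\sigma,\tau)$.

\begin{thma}[\cite{DM}, {\cite[Chapters XI and XII]{ACG}}, \cite{HK}]
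\label{plumb}
The space $\bM$ is compact and Hausdorff. Near the origin, the map
$(\sigma,\tau)\mapsto X(\sigma,\tau)\in\bM$ is continuous and open. If
$X_0$ has no non-trivial automorphisms, then for small $(\sigma,\tau)$
the curves $X(\sigma,\tau)$ have none either and are pairwise
non-isomorphic.
\end{thma}

Suppose that all components of the normalization are spheres with three
special points. Then there is no parameter $\sigma$, the automorphisms of
$X_0$ are those of $G$ fixing the legs, and we write $X_G(\tau)$ for the
plumbed curve. In this case we always take for $z_a$ the M\"obius
coordinate which is $0$ at $a$ and $\pm4$ at the other two special points.
The discs $D_a$ are then disjoint. This choice is unique up to signs,
which only affect the signs of the $\tau_e$.

A marked map with source $X(\sigma,\tau)$ has \emph{winding vectors}
\[
u_a=-\frac1{2\pi i}\oint_{|z_a|=1}d\log\phi\ \in\Z^2 .
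\]
They equal $\delta_j$ on the ends and $0$ on the marked legs. By Stokes'
theorem they satisfy $u_{\bar a}=-u_a$ and the balancing condition.

\section{Statement of the theorems}\label{s:state}

\subsection{The correspondence}
Let $\Log(z_1,z_2)=(\log|z_1|,\log|z_2|)$. We say that $\QQ$ is
\emph{$t$-close} to $\PP$ if $|\Log q_i-tp_i|\le1$ for all $i$. For every
$t$ such configurations form a set with non-empty interior, so some of
them are in general position.

\begin{thm}[Mikhalkin]\label{main}
For every generic $\PP$, and in particular for every $\PP$ in tropical
general position,
\[
N^{\irr}_{\trop}(g,\Delta)=N^{\irr}(g,\Delta),\qquad
N_{\trop}(g,\Delta)=N(g,\Delta).
\]
More precisely, let $t$ be large and let $\QQ$ be any configuration in
general position which is $t$-close to $\PP$. Then the complex curves of
genus $g$ and degree $\Delta$ through $\QQ$ fall into disjoint classes,
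one for each tropical curve $C$ through $\PP$ with unnumbered ends. The
class of $C$ consists of exactly $\mult(C)$ curves $Z$. They are
irreducible if and only if $C$ is, and the Hausdorff distance from
$t^{-1}\Log Z$ to $|C|$ is $O(1/t)$.
\end{thm}

This contains Theorem~1 of \cite{Mi}, as well as the description of the
amoebas in Lemmas 8.3 and 8.4 there.

\subsection{Lattice paths}
Let $\lambda\colon\R^2\to\R$ be linear and injective on $\Z^2$. Let $b$
and $b'$ be the vertices of $\Delta$ where $\lambda$ is least and
greatest. A \emph{path} $\gamma$ from $b$ to $b'$ is a sequence of steps
$d_1,\dots,d_m\in\Z^2$ with $\lambda(d_k)>0$ and $\sum d_k=b'-b$. Let
$\alpha_+$ and $\alpha_-$ be the paths with primitive steps which follow
$\partial\Delta$ clockwise and counterclockwise.

The numbers $\mu_\pm(\gamma)$ are defined recursively. Let $k$ be the
first index with $\pm\det(d_k,d_{k+1})>0$. If there is none, then
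$\mu_\pm(\gamma)$ is $1$ for $\gamma=\alpha_\pm$ and $0$ otherwise. If
there is one, then
\[
\mu_\pm(\gamma)=|\det(d_k,d_{k+1})|\,\mu_\pm(\gamma')+\mu_\pm(\gamma''),
\]
where $\gamma'$ replaces $d_k,d_{k+1}$ by their sum and $\gamma''$
exchanges them. Both moves push the path to its left for $\mu_+$ and to
its right for $\mu_-$. So $\mu_\pm$ vanishes on any path which goes beyond
$\alpha_\pm$. Hence $\mu=\mu_+\mu_-$ vanishes on paths not contained in
$\Delta$, and on the other paths it is the multiplicity of \cite{Mi}.

\begin{thm}[Mikhalkin]\label{paths}
We have $N(g,\Delta)=\sum\mu(\gamma)$, where $\gamma$ runs over the paths
with $n$ steps. More precisely, for a suitable generic $\PP$ each
tropical curve through $\PP$ determines such a path, and the curves which
determine $\gamma$ have total multiplicity $\mu(\gamma)$.
\end{thm}

\section{Proof of the theorems}\label{s:proof}

\subsection{Reduction of Theorem~\ref{main} to two lemmas}
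Fix a generic $\PP$, and let $C$ be a tropical curve through $\PP$ with
graph $G$. We say that a marked map is \emph{$\epsilon$-near} $C$ if its
source is $X_G(\tau)$ with all $|\tau_e|\le\epsilon$ and its winding
vectors are the vectors $u_a$ of $C$.

There are finitely many curves $C$, and each is determined by its type.
So Theorem~\ref{plumb} and Lemma~\ref{det}(b) show the following for
small $\epsilon$. A marked map is $\epsilon$-near at most one $C$. If it
is, then $\tau$ and the identification of its source with $X_G(\tau)$ are
unique.

\begin{lem}\label{keyA}
Let $\epsilon>0$. If $t$ is large and $\QQ$ is $t$-close to $\PP$, then
every marked map through $\QQ$ is $\epsilon$-near some tropical curve
through $\PP$.
\end{lem}

\begin{lem}\label{keyB}
Let $C$ be a tropical curve through $\PP$ and let $\epsilon>0$ be small.
If $t$ is large and $\QQ$ is $t$-close to $\PP$, then exactly $\mult(C)$
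marked maps through $\QQ$ are $\epsilon$-near $C$. For each of them the
image of $\Log\circ\,\phi$ is at Hausdorff distance $O(1)$ from $t|C|$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
By the two lemmas, the marked maps through $\QQ$ fall into classes of
size $\mult(C)$, indexed by the tropical curves through $\PP$. The source
$X_G(\tau)$ is connected if and only if $G$ is. Renumbering of ends with
equal vectors acts compatibly on maps and on tropical curves, and it acts
freely on tropical curves by Lemma~\ref{det}(c). So the classes keep their
sizes when we forget the numbering. It remains to apply Lemma~\ref{maps}.
\end{proof}

\subsection{Proof of Lemma~\ref{keyA}}
Suppose that there are $t_k\to\infty$ and marked maps $\phi_k$ through
$t_k$-close configurations, none of which is $\epsilon$-near a tropical
curve through $\PP$. By Theorem~\ref{plumb} we may pass to a subsequence
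whose sources are $X(\sigma^k,\tau^k)$ with $(\sigma^k,\tau^k)\to0$, for
one stable curve $X_0$. Let $G$ be the dual graph of $X_0$.

Landau's theorem \cite[Chapter XII, \S1]{Co} says that the image of a
holomorphic function $f$ on the unit disc contains a disc of radius
$\kappa|f'(0)|$, where $\kappa>0$ is an absolute constant. Each coordinate
of $\phi_k$ has at most $D$ poles, counted with multiplicity, where $D$
depends only on $\Delta$. So on each component it is constant or takes
every value at most $D$ times. Let $f$ be its logarithm on a unit
coordinate disc which avoids the ends. A disc of radius greater than
$\pi D$ contains $D+1$ points congruent modulo $2\pi i$, so it cannot lie
in the image of $f$. Therefore $|f'(0)|\le\pi D/\kappa$.

Let $W_v$ be the component $v$ of $S(\sigma^k)$ with the open discs
$|z_a|<1$ removed at the nodes and at the ends. These compact connected
surfaces converge as $k\to\infty$. For large $k$ the map $\phi_k$ is
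defined on the larger surfaces from which only the discs $|z_a|\le\frac12$
are removed. By the last paragraph $d\log\phi_k$ is bounded on $W_v$,
uniformly in $k$. Hence the winding vectors are bounded, and we may assume
that they do not depend on $k$. Also there are points $h^k_v\in\R^2$ with
\[
\Log\phi_k=h_v^k+O(1)\quad\text{on }W_v .
\]
In particular $h^k_{v_i}=t_kp_i+O(1)$. On the neck of an edge
$e\colon v\to v'$ with first half $a$, the mean of the harmonic function
$\Log\phi_k$ over the circle $|z_a|=r$ is a constant minus $u_e\log r$.
Compare $r=1$ with $r=|\tau_e^k|$ and put
$\ell^k_e=-\log|\tau^k_e|$. We get
$h^k_{v'}-h^k_v=\ell^k_eu_e+O(1)$. Altogether,
\[
A(h^k,\ell^k)-t_k\,(0,\PP)=O(1).
\]

The left side is a fixed linear map applied to $(h^k,\ell^k,t_k)$. So this
vector is at bounded distance from the kernel of that map. Since $t_k$ and
all $\ell^k_e$ tend to $+\infty$, the kernel contains a vector
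$(h,\ell,t)$ with $t>0$ and all $\ell_e>0$. We scale it so that $t=1$.

To each vertex of $G$ attach as many loops with vector $0$ as the genus of
the corresponding component of $S(0)$. The graph now has genus $g$, and
its valences are at least $3$ by stability. So we have obtained a tropical
curve $C$ through $\PP$. As $\PP$ is generic, $C$ is rigid. Therefore no
loops were attached and $G$ is trivalent. Thus the source of $\phi_k$ is
$X_G(\tau^k)$, and $\phi_k$ is $\epsilon$-near $C$ for large $k$. This is
a contradiction.\qed

\subsection{Proof of Lemma~\ref{keyB}}
We find all marked maps on $X_G(\tau)$ with winding vectors $u_a$. Write
$\tau_e=e^{-\ell_e}$ with $\ell_e\in\C/2\pi i\Z$, and put $\tau_a=\tau_e$
if $a$ is a half of $e$.

\smallskip
\emph{Maps on one sphere.}
The curve $X_G(\tau)$ is covered by pieces $Y_v$ which overlap in the
necks. Here $Y_v$ is the sphere of $v$ minus the discs
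$|z_b|\le|\tau_b|$, and $b$ runs over the halves of edges at $v$. By the
balancing condition there is a rational map $\psi_v$ from this sphere to
$\tor$, regular away from the three special points, such that
\[
\psi_v=z_a^{-u_a}\exp\rho_a\quad\text{on }D_a ,
\]
with $\rho_a\colon D_a\to\C^2$ holomorphic. We fix $\psi_v$ and $\rho_a$
once and for all.

A map $\phi$ on $Y_v$ has the required ends and winding vectors if and
only if $\phi/\psi_v$ has a holomorphic logarithm on $Y_v$. Subtract from
this logarithm the negative part of its Laurent series around each hole.
What remains is holomorphic on the sphere, hence constant. So the maps in
question are
\begin{equation}\label{form}
\phi=\psi_v\exp\Bigl(h_v+\sum_bf_b(\tau_b/z_b)\Bigr),
\end{equation}
where $h_v\in\C^2/2\pi i\Z^2$ and the $f_b$ are holomorphic $\C^2$-valued
functions on the open unit disc with $f_b(0)=0$. These data are uniquely
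determined by $\phi$. For each flag $a$ at $v$ put
\[
r_a=\rho_a+\sum_{b\ne a}f_b(\tau_b/z_b).
\]
We regard $r_a$ as a function of $z_a$. It is holomorphic on the closed
disc $D_a$.

\smallskip
\emph{The gluing equations.}
On the neck of $e\colon v\to v'$ write $z=z_a$ and $w=z_{\bar a}$, so that
$zw=e^{-\ell_e}$. The two expressions for $\phi$ are
\[
z^{-u_e}\exp\bigl(h_v+r_a(z)+f_a(w)\bigr),\qquad
w^{u_e}\exp\bigl(h_{v'}+r_{\bar a}(w)+f_{\bar a}(z)\bigr).
\]
Comparing Laurent coefficients, we see that they agree if and only if
\begin{gather}
f_{\bar a}=r_a-r_a(0),\qquad f_a=r_{\bar a}-r_{\bar a}(0),\label{lin}\\
h_{v'}-h_v-\ell_eu_e\equiv r_a(0)-r_{\bar a}(0).\label{edge}
\end{gather}
Here and below congruences are modulo $2\pi i$ in each coordinate. If
$a_i$ is the $i$th marked leg, the condition $\phi(x_i)=q_i$ reads
\begin{equation}\label{point}
h_{v_i}\equiv\log q_i-r_{a_i}(0).
\end{equation}

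Equations \eqref{lin} force the $f_b$ to be bounded. In the Banach space
of tuples $f=(f_b)$ of bounded holomorphic functions vanishing at $0$,
they take the form $f=f^0+B_\tau f$. Here $f^0$ is fixed and $B_\tau$ is
linear. On $D_a$ we have $|z_b|>1$ for $b\ne a$, so
$|f_b(\tau_b/z_b)|\le|\tau_b|\,\|f\|$ by the Schwarz lemma. Hence
$\|B_\tau\|\le4\max|\tau_e|$. On the polydisc $\max|\tau_e|<\frac18$ there
is therefore a unique solution
\[
f=f^0+B_\tau f^0+B_\tau^2f^0+\cdots .
\]
The series converges uniformly. So $f$, and with it each $r_a(0)$, is
bounded and holomorphic in $\tau$ on the whole polydisc, including the
locus where some $\tau_e$ vanish.

Let $m$ be the size of the square matrix $A$, and put
$\xi=(h,\ell)\in\C^m$. The remaining equations \eqref{edge} and
\eqref{point} become
\begin{equation}\label{master}
A\xi\equiv(0,\log\QQ)+\Psi(e^{-\ell}),
\end{equation}
where $\Psi$ is bounded and holomorphic on the polydisc and does not
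depend on $\QQ$. Thus the marked maps through $\QQ$ which are
$\epsilon$-near $C$ correspond bijectively to the solutions of
\eqref{master} in the closed convex set
\[
\Omega=\{\xi:\ \Re\ell_e\ge-\log\epsilon\ \text{ for all }e\},
\]
taken modulo $2\pi i\Z^m$.

\smallskip
\emph{Counting the solutions.}
Fix a value of $\log\QQ$, and for $k\in\Z^m$ put
\[
\xi_k=A^{-1}\bigl((0,\log\QQ)+2\pi ik\bigr),\qquad
\Phi(\xi)=A^{-1}\Psi(e^{-\ell}).
\]
Then \eqref{master} says that $\xi=\xi_k+\Phi(\xi)$ for some $k$. The map
$\Phi$ is bounded and $2\pi i\Z^m$-periodic. Its derivative on $\Omega$ is
$O(\epsilon)$, so it is a contraction there when $\epsilon$ is small. Let
$(h^C,\ell^C)$ be the positions and lengths of $C$. As $A$ is real,
\begin{equation}\label{real}
\Re\bigl(\xi_k+\Phi(\xi)\bigr)=t\,(h^C,\ell^C)+O(1),
\end{equation}
uniformly in $k$, $\xi$ and $\QQ$. Since all $\ell^C_e>0$, for large $t$
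the map $\xi\mapsto\xi_k+\Phi(\xi)$ takes $\Omega$ into itself. It
therefore has exactly one fixed point.

By periodicity and uniqueness, the fixed points for $k$ and $k'$ are
congruent if and only if $\xi_k\equiv\xi_{k'}$, that is, if and only if
$k-k'\in A\Z^m$. So the number of maps is
\[
\#(\Z^m/A\Z^m)=|\det A|=\mult(C),
\]
by Lemma~\ref{det}(a).

Finally, by \eqref{form} and \eqref{real}, on $Y_v$ we have
$\Log\phi=th_v^C+O(1)$ outside the discs $D_a$, and
\[
\Log\phi=th_v^C-u_a\log|z_a|+O(1)
\]
inside $D_a$. Here $-\log|z_a|$ runs from $0$ to $t\ell^C_e+O(1)$ if $a$
is a half of $e$, and from $0$ to $\infty$ if $a$ is a leg. This gives the
bound on the Hausdorff distance.\qed

\smallskip
The proof of Theorem~\ref{main} is now complete.

\subsection{Lattice paths: proof of Theorem~\ref{paths}}
We follow \cite[Section 8.5]{Mi}. Write $\lambda=\langle\theta,\cdot\rangle$,
draw the line $L=\R\theta$ horizontally with $\theta$ pointing to the
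right, and let $J$ be the counterclockwise quarter turn. No non-zero
lattice vector is horizontal. Take $p_i=c_i\theta$, where
$c_1<\dots<c_n$ have rapidly increasing gaps and are linearly independent
over the field generated by the coordinates of $\theta$. Then $\PP$ is
generic by Proposition~\ref{generic}.

In a curve through $\PP$, the point $p_i$ emits an upward vector $Jd_i$
and a downward vector $-Jd_i$, where $\lambda(d_i)>0$. Vectors add when
edges merge, so by induction along the flow every edge moves away from
$L$. The curve is therefore the union of an upper and a lower forest. The
ends of the upper forest are the steps of $\alpha_+$ rotated by $J$, and
those of the lower one are the steps of $\alpha_-$ rotated by $-J$. In
particular $d_1,\dots,d_n$ form a path $\gamma$. Conversely, two such
forests with the same $\gamma$ make up a tropical curve through $\PP$. Its
genus is $g$, since it consists of $s$ trees with $n$ identifications.

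It suffices to show that the weighted number of upper forests for
$\gamma$ is $\mu_+(\gamma)$, the lower ones being symmetric. We need only
consider paths which lie in $\Delta$ or come from one of the types of
Lemma~\ref{finite}. These form a finite set independent of the $c_i$, so
the constants below are uniform.

View height as time and the rising edges as particles on a line. The
neighbours $k$ and $k+1$ approach each other exactly when
$\det(d_k,d_{k+1})>0$. When they meet, they either merge, with weight
$|\det(d_k,d_{k+1})|$, or cross. This changes the list of steps from
$\gamma$ to $\gamma'$ or $\gamma''$. When no neighbours approach, the
steps are sorted by slope, and the ends are the required ones if and only
if the path is $\alpha_+$. So we obtain the recursion for $\mu_+$,
provided that the next meeting is always that of the leftmost approaching
pair and involves no third particle.

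Suppose by induction that the particles descending from $p_1,\dots,p_j$
have finished meeting one another in this order, by a time
$O(c_j-c_1)$. The later gaps are so large that no other meeting has taken
place yet. The velocities of these particles do not decrease from left to
right. Call the particle from $p_{j+1}$ active, and pass this name on in
each merger. The velocity of the active particle stays at most that of
each particle it has crossed, because a merged velocity lies between the
two original ones. So among the descendants of $p_1,\dots,p_{j+1}$ the
only pair that can approach is the active particle and its left
neighbour. This gives at most $j$ further meetings, all of the required
kind and all within time $O(c_{j+1}-c_1)$, which completes the induction.

Thus $N_{\trop}(g,\Delta)=\sum\mu(\gamma)$ for this $\PP$, and
Theorem~\ref{paths} follows from Theorem~\ref{main}.\qed

\end{document}
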